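\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\artanh}{artanh}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{Counting the permutations that give linear complementary pairs of codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Shi and Ling determined when some coordinate permutation $\sigma$ turns two binary $[n,k]$ codes into a linear complementary pair $(C_1,\sigma(C_2)^\perp)$. We prove that under the same hypothesis, over any field, at least $k!(n-k)!$ permutations do so. This is sharp for all $n$ and $k$. For each pair of codes we also determine the number of such permutations up to a factor $e^{O(\sqrt n)}$. For binary cyclic codes, and more generally balanced codes, of growing dimension and codimension, their proportion tends to $\prod_{i\ge1}(1-2^{-i})=0.2887\ldots$ at every rate other than $1/2$. At rate $1/2$ it can tend to $0$, but it eventually exceeds $1/10$ if the minimum distances are at least $\log^4 n$.
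\end{abstract}

\section{Introduction}
Let $\F$ be a field. An $[n,k]$ {\em code} is a $k$-dimensional subspace $C$ of $\F^n$. We write $d(C)$ for its minimum distance, $C^\perp$ for its Euclidean dual, and $\one$ for the all-one vector. An {\em information set} of $C$ is a set of $k$ coordinates onto which $C$ projects bijectively. Two codes $C$ and $D$ form a {\em linear complementary pair} (LCP) if $C\oplus D=\F^n$ \cite{CGOOS}. Such pairs underlie direct sum masking, whose strength is measured by $\min\{d(C),d(D^\perp)\}$. To build a strong pair, one therefore takes two good $[n,k]$ codes $C_1,C_2$ and looks for an isometry $\sigma$ such that $(C_1,\sigma(C_2)^\perp)$ is an LCP.

Over $\F_q$ with $q>2$, a suitable monomial map always exists. This is due to Carlet et al.\ \cite{CMTQ} for $C_1=C_2$ and to Anderson et al.\ \cite{ACL} in general. Over $\F_2$ only permutations are available, and Li, Shi and Ling \cite[Theorem 3.4]{LSL} proved that a suitable one exists if and only if
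\begin{equation}\label{star}
\one\notin C_1\cap C_2^\perp\quad\text{and}\quad \one\notin C_2\cap C_1^\perp.\tag{$*$}
\end{equation}
Zheng \cite{Zheng} has recently used this criterion to compare optimal LCPs with linear complementary dual codes. All these arguments construct a single map $\sigma$. As far as we know, the number of suitable permutations has not been studied for general codes.

Let $N=N(C_1,C_2)$ be this number. The theorem of \cite{LSL} says that \eqref{star} implies $N\ge1$. In this paper we strengthen its conclusion, with no further hypothesis and over any field, to
\[
N\ge k!(n-k)!,
\]
which is best possible for all $n$ and $k$. We also find the minimum of $N$ for each fixed $C_1$ up to a polynomial factor. For each fixed pair we prove
\[
n^{-6}e^{-2\sqrt n}M\le N\le M,
\]
where $M$ counts the permutations for which $C_1$ and $\sigma(C_2)$ share an information set (Theorem \ref{thm-general}). So the exponential order of $N/n!$ depends only on the matroids of the two codes.

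We then turn to binary balanced codes, a class containing all cyclic codes, group codes and Reed--Muller codes. If $k$ and $n-k$ tend to infinity and $k/n$ stays away from $1/2$, then \eqref{star} implies
\[
N/n!\longrightarrow \prod_{i\ge1}(1-2^{-i})=0.2887\ldots,
\]
and we obtain the whole limiting distribution of $\dim(C_1\cap\sigma(C_2)^\perp)$ (Theorem \ref{thm-limit}). This limit law is false at rate $1/2$. There we prove $N/n!>1/10$ for large $n$ when both minimum distances are at least $\log^4n$ (Theorem \ref{thm-half}).

The closest earlier work on the limit law concerns random regular directed graphs, which correspond to taking $C_1=C_2$ to be a direct sum of repetition codes. Huang \cite{Huang} computed the expected size of the kernel of their adjacency matrices modulo a prime. M\'esz\'aros \cite{Mes} and Nguyen and Wood \cite{NW} proved limit laws for the associated cokernels. We follow their plan of computing moments and treating equidistributed vectors separately. The new difficulty is that our codes have no prescribed structure and their weight enumerators are unknown.

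Section 2 fixes notation and recalls the effect of a transposition. Section 3 treats arbitrary codes, and Section 4 treats binary balanced codes. Section 5 states what remains open.

\section{Preliminaries}
Throughout, $1\le k<n$, $[n]=\{1,\ldots,n\}$, and logarithms are natural. For $\sigma\in S_n$ we put $\sigma(x)=(x_{\sigma(1)},\ldots,x_{\sigma(n)})$, and we apply $\sigma$ to a matrix row by row. We have $\sigma(C)^\perp=\sigma(C^\perp)$, and the information sets of $C^\perp$ are the complements of those of $C$.

Let $C_1,C_2$ be $[n,k]$ codes with generator matrices $G_1,G_2$, and put
\[
K_\sigma=C_1\cap\sigma(C_2)^\perp,\qquad K'_\sigma=\sigma(C_2)\cap C_1^\perp .
\]
Both spaces have dimension $h(\sigma)=k-\rank(G_1\sigma(G_2)^T)$. Thus $N$ counts the permutations with $h(\sigma)=0$, and it is symmetric in $C_1,C_2$. If \eqref{star} fails, then $N=0$.

We say that a code {\em separates} $i$ and $j$ if it contains a word $x$ with $x_i\ne x_j$. The next lemma is the transposition argument of \cite{LSL} (see also \cite{ACL,Zheng}), which works over any field.

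\begin{lem}\label{lem-swap}
Let $\tau$ be the transposition $(i\ j)$.
\begin{itemize}
\item[(1)] If $K_\sigma$ separates $i$ and $j$, then $h(\sigma\tau)\le h(\sigma)$. If $K'_\sigma$ does too, then $h(\sigma\tau)=h(\sigma)-1$.
\item[(2)] If \eqref{star} holds, then at most $n^{2\ell}N$ permutations satisfy $h(\sigma)\le\ell$. In particular $N>0$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Passing to $\sigma\tau$ replaces $A=G_1\sigma(G_2)^T$ by $A-uv^T$, where $u$ and $v$ are the differences of columns $i$ and $j$ in $G_1$ and in $\sigma(G_2)$. If $K_\sigma$ separates $i$ and $j$, some vector $\alpha$ has $\alpha A=0$ and $\alpha u\ne0$. Then $u$ is outside the column space of $A$, so the rank does not drop. If $K'_\sigma$ also separates them, then $v^T$ is outside the row space, and the rank grows by one.

(2) Let $h(\sigma)>0$ and take nonzero $x\in K_\sigma$ and $x'\in K'_\sigma$. By \eqref{star}, neither is constant. The graph on $[n]$ joining $i,j$ when $x_i\ne x_j$ is connected, so one of its edges has $x'_i\ne x'_j$. By (1), a transposition lowers $h$. Hence a permutation with $h\le\ell$ is within $\ell$ transpositions of one with $h=0$, and $(1+\binom n2)^\ell\le n^{2\ell}$.
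\end{proof}

\section{The number of permutations for arbitrary codes}
In this section the field is arbitrary. We begin with a lemma on matching a basis to an arbitrary list of vectors.

\begin{lem}\label{lem-explore}
Let $e_1,\ldots,e_s$ be a basis of a vector space $V$, and let $u_1,\ldots,u_s\in V$. Partition $[s]$ into $t$ nonempty blocks, and let $\pi$ be a uniformly random permutation preserving each block. With probability at least $s^{-2t}$, the vectors $e_i-u_{\pi(i)}$ span a subspace of codimension at most $2t$.
\end{lem}

\begin{proof}
We reveal the pairs $(i,\pi(i))$ one at a time, in an adaptive order. Let $I$ and $J$ be the sets of first and second entries not yet used. We maintain a subspace $W$ such that $V/W$ has dimension $|I|-1$ and is spanned by the $e_i$ with $i\in I$. Initially $W=\langle e_1\rangle$.

Suppose $|I|\ge2$. Modulo $W$, the vectors $e_i$, $i\in I$, satisfy exactly one relation up to a scalar. Choose an index $i$ occurring in it. Let $B$ be its block and put $l=|B\cap I|$.
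\begin{itemize}
\item {\bf Case 1.} No $j\in B\cap J$ has $u_j\equiv e_i\pmod W$. Reveal $\pi(i)$ and adjoin $e_i-u_{\pi(i)}\notin W$ to $W$. The remaining basis vectors span the quotient, because $i$ occurs in the relation.
\item {\bf Case 2.} Some $j\in B\cap J$ has $u_j\equiv e_i$. Reveal $i'=\pi^{-1}(j)$, which is uniform in $B\cap I$. If $e_{i'}\not\equiv e_i$, adjoin $e_{i'}-u_j\notin W$. In the new quotient $e_{i'}$ equals $e_i$, and $i$ is still unused, so the invariant is kept. If $e_{i'}\equiv e_i$, say that the step {\em fails}. Then $i'$ occurs in the relation, and we keep the invariant by adjoining any vector outside $W$.
\end{itemize}
Three congruent basis vectors would give two independent relations. So a step fails with conditional probability at most $2/l$. Each pair $(B,l)$ with $3\le l\le|B|$ occurs exactly once. By induction on $|I|$, the probability that no step with $l\ge3$ fails is at least
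\[
\prod_B\prod_{l=3}^{|B|}\Bigl(1-\frac2l\Bigr)\ge s^{-2t}.
\]
We stop when $|I|=1$, so at most $2t-1$ steps have $l\le2$. On the event above, the final space $W=V$ is spanned by vectors $e_i-u_{\pi(i)}$ and at most $2t$ others.
\end{proof}

Let $\iota(C)$ be the number of information sets of $C$. Recall that $M$ is the number of $\sigma\in S_n$ for which $C_1$ and $\sigma(C_2)$ have a common information set.

\begin{theorem}\label{thm-general}
Let $C_1,C_2$ be $[n,k]$ codes over any field that satisfy \eqref{star}. Then
\begin{itemize}
\item[(1)] $N\ge k!(n-k)!$;
\item[(2)] $N\ge n^{-12}\,k!(n-k)!\,\max\{\iota(C_1),\iota(C_2)\}$;
\item[(3)] $n^{-6}e^{-2\sqrt n}M\le N\le M$.
\end{itemize}
For $C_2=\F^k\times\{0\}^{n-k}$ and any $C_1$, we have $N=k!(n-k)!\,\iota(C_1)$. Thus {\rm(1)} is attained for all $n,k$, and {\rm(2)} is attained up to the factor $n^{12}$ for every $C_1$.
\end{theorem}

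\begin{proof}
(1) We use the covering argument behind the uncertainty principle for finite groups \cite{Meshulam,BWZ}; see \cite{Sol} for a related rank bound on determinants. Let $f(\sigma)=\det(G_1\sigma(G_2)^T)$. Each translate $\sigma\mapsto f(\sigma\pi)$ has the same form, with the columns of $G_1$ permuted. By the Cauchy--Binet formula it is a linear combination of the maximal minors of $\sigma(G_2)$, viewed as functions of $\sigma$. Hence some $\binom nk$ or fewer translates span all of them. Since $f\ne0$ by Lemma \ref{lem-swap}, every $\sigma$ lies in the support of a translate, and therefore in the support of one of the spanning translates. Each support has size $N$, so $\binom nkN\ge n!$.

(2) In $\F^k\oplus\F^{n-k}$, let $a_i$ be the $i$th column of $G_1$, placed in the first summand. Let $b_j$ be the $j$th column of a generator matrix of $C_2^\perp$, placed in the second. Since $h(\sigma)=n-\dim(C_1+\sigma(C_2^\perp))$, it is the codimension of the span of the vectors $a_i-b_{\sigma(i)}$.

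Fix an information set $J$ of $C_2$, and let $I$ be one of $C_1$. The $a_i$ with $i\in I$ and the $b_j$ with $j\notin J$ form a basis. A permutation with $\sigma(I)=J$ matches this basis, in two blocks, to the other $n$ vectors. By Lemma \ref{lem-explore}, at least $n^{-4}k!(n-k)!$ of these permutations have $h(\sigma)\le4$. Different $I$ give disjoint sets of permutations. So Lemma \ref{lem-swap} gives $n^8N\ge n^{-4}k!(n-k)!\,\iota(C_1)$. The bound with $\iota(C_2)$ follows by symmetry.

(3) The Cauchy--Binet formula gives $N\le M$. Now let $I$ be a common information set of $C_1$ and $\sigma(C_2)$, and put $v_i=a_i-b_{\sigma(i)}$. The vectors $a_i$ $(i\in I)$ and $a_i-v_i$ $(i\notin I)$ form a basis. By multilinearity of the determinant, there is a set $S$ such that the vectors $a_i$ $(i\in S)$ and $v_i$ $(i\notin S)$ form a basis. Choose a minimal such set $S=S(\sigma)$.

We claim that $\sigma$ is determined by $S$ and its values outside $S$. These data determine $V=\F^n/\langle v_i:i\notin S\rangle$ and its basis $(a_i)_{i\in S}$. Write $v_i=\sum_{j\in S}D_{ij}a_j$ in $V$ for $i\in S$. If the principal minor of $D$ on a nonempty set $S'$ were nonzero, then $S\setminus S'$ would contradict minimality. So the directed graph of nonzero entries of $D$ has no loop or cycle, since a shortest one would give a principal minor with exactly one nonzero term. Hence, for a suitable order on $S$, the matrix expressing the vectors $b_{\sigma(i)}=a_i-v_i$ in the basis $(a_i)$ is triangular with unit diagonal. It follows that $\sigma|_S$ is the only bijection $\pi:S\to\sigma(S)$ such that $a_i$ occurs in $b_{\pi(i)}$ for all $i$. This proves the claim.

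Let $M_s$ count the $\sigma$ with $|S(\sigma)|=s$. For each of them, Lemma \ref{lem-explore} in $V$ gives at least $s!/n^2$ permutations $\sigma'$ that agree with $\sigma$ outside $S(\sigma)$ and have $h(\sigma')\le2$. (For $s=0$ take $\sigma'=\sigma$.) By the claim, each $\sigma'$ arises at most $\binom ns$ times. Lemma \ref{lem-swap} now gives $M_s\,s!/n^2\le\binom ns n^4N$, and so
\[
M\le n^6N\sum_{s\ge0}\frac{n^s}{(s!)^2}\le n^6e^{2\sqrt n}N.
\]

Finally, if $C_2=\F^k\times\{0\}^{n-k}$, then $h(\sigma)=0$ exactly when $\sigma^{-1}([k])$ is an information set of $C_1$. This gives the last formula, and $C_1=C_2$ gives equality in (1).
\end{proof}

\begin{example}
Some polynomial loss in (2) is necessary. Let $n\ge3$, and let the binary codes $C_1$ and $C_2$ be spanned by $(0,1,\ldots,1)$ and $(1,1,0,\ldots,0)$. Then $N=2(n-1)!$, whereas $k!(n-k)!\,\iota(C_1)=(n-1)(n-1)!$.
\end{example}

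\section{The proportion of permutations for binary balanced codes}

\subsection{Balanced codes and character sums}
From now on all codes are binary. Put $\theta=k/n$ and $m=n/k$. An $[n,k]$ code is {\em balanced} \cite{BM,FL} if it has a random information set that contains each coordinate with probability $\theta$. A code with a transitive automorphism group is balanced: apply a random automorphism to a fixed information set. The dual of a balanced code is balanced. A balanced code has $d\ge m$, because the support of a nonzero word meets every information set.

Fix $r\ge1$ and put $Q=2^r$. We view an $r$-tuple of words as a vector $y=(y_1,\ldots,y_n)$ with entries in $\F_2^r$. For $u\in\F_2^r$, let $u\cdot y$ be the word $(u\cdot y_i)_i$. Let $\|y\|$ be the Hamming distance from $y$ to the nearest constant vector. We call $y$ {\em $\eta$-flat} if
\[
\Bigl|\sum_i(-1)^{u\cdot y_i}\Bigr|\le\eta n\qquad\text{for all }u\ne0.
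\]
The {\em type} of $y$ is the empirical distribution $\mu$ of its entries. There are at most $(n+1)^Q$ types, and the number $T_\mu$ of vectors of type $\mu$ is at least $(n+1)^{-Q}e^{nH(\mu)}$, where $H$ is entropy.

We first recall a form of the generalized H\"older inequality \cite{Finner}. Norms are taken with respect to counting measure.

\begin{prop}\label{prop-holder}
Let $I$ be a random information set of a code $C$, and let $x_i=\Pr(i\in I)$. For any functions $f_i:\F_2^r\to[0,\infty)$,
\[
\sum_{y\in C^r}\prod_{i=1}^nf_i(y_i)\le\prod_{i=1}^n\|f_i\|_{1/x_i}.
\]
\end{prop}

\begin{proof}
We may assume that all the norms are $1$. By the weighted AM--GM inequality, $\prod_if_i(y_i)\le\E\prod_{i\in I}f_i(y_i)^{1/x_i}$. For each $I$, the last product sums to $1$ over $y\in C^r$.
\end{proof}

Part (1) below is the known entropy bound for balanced codes; see \cite{BM,FL}.

\begin{cor}\label{cor-count}
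Let $C$ be a balanced $[n,k]$ code.
\begin{itemize}
\item[(1)] At most $e^{kH(\mu)}$ elements of $C^r$ have type $\mu$.
\item[(2)] For $a\ge1$, at most $Q(eQn/a)^{\theta a}$ elements of $C^r$ have $\|y\|=a$.
\item[(3)] The proportion of $C^r$ that is not $\eta$-flat is at most $2Qe^{-k\eta^2/2}$.
\item[(4)] If $f\ge0$ and $\hat f(u)=\sum_v(-1)^{u\cdot v}f(v)$, then
\[
\sum_{y\in(C^\perp)^r}\prod_if(y_i)\le\Bigl(Q^{-1}\sum_u|\hat f(u)|^m\Bigr)^k.
\]
\end{itemize}
\end{cor}

\begin{proof}
With all $f_i=f$, the bound in Proposition \ref{prop-holder} is $(\sum_vf(v)^m)^k$. For (1), take $f=\mu^\theta$. For (2), take $f=1$ at one of the $Q$ values and $f=(a/(Qn))^\theta$ elsewhere, so that the bound is at most $e^{\theta a}$. For (3), take $r=1$ and $f(v)=\exp(\pm\theta\eta(-1)^v)$. The bound is $(2\cosh\eta)^k\le2^ke^{k\eta^2/2}$, and a word that is not $\eta$-flat contributes at least $e^{k\eta^2}$ for one of the signs. A union bound over $u$ gives the case of general $r$. In (4), Poisson summation turns the left side into $Q^{-k}\sum_{c\in C^r}\prod_i\hat f(c_i)$, and we apply the proposition to $|\hat f|$.
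\end{proof}

Let $\sigma$ be uniformly random, and write $K=K_\sigma$. For $y\in C_1^r$,
\begin{equation}\label{eq-P}
P(y):=\Pr(y\in K^r)=Q^{-k}\sum_{c\in C_2^r}\kappa(y,c),
\qquad \kappa(y,c):=\E(-1)^{\sum_iy_i\cdot c_{\sigma(i)}}.
\end{equation}
Equivalently, $P(y)$ is the proportion of the vectors of the same type as $y$ that lie in $(C_2^\perp)^r$. The function $\kappa$ is symmetric and depends only on the two types.

\begin{lem}\label{lem-kappa}
Let $y$ and $c$ have types $\mu$ and $\nu$.
\begin{itemize}
\item[(1)] $\kappa(y,c)^2\le Q^n/(T_\mu T_\nu)$.
\item[(2)] If $y$ is $\eta$-flat and $\|c\|=b\ge1$, then $|\kappa(y,c)|\le\bigl(e^2\max\{\eta,\sqrt{b/n}\}\bigr)^b$.
\item[(3)] If $\|u\cdot y\|\ge w>0$ for all $u\ne0$, and $\|u\cdot c\|\ge w$ for some $u$, then $|\kappa(y,c)|\le e^{-w^2/(8n)}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) The function $\kappa(y,\cdot)$ is the Fourier transform of the uniform distribution on the vectors of type $\mu$. By Parseval's identity, its squares sum to $Q^n/T_\mu$.

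(2) Put $\zeta=\max\{\eta,\sqrt{b/n}\}$. We may assume $\zeta\le1/2$. Adding a constant vector to $c$ changes at most the sign of $\kappa$, so assume that $c$ has exactly $b$ nonzero entries $u_1,\ldots,u_b$. Then $\kappa$ is the mean of $\prod_l(-1)^{u_l\cdot y_{i_l}}$ over distinct $i_1,\ldots,i_b$. As in \cite{LW}, write the indicator of distinctness as the sum of ${\rm sgn}(\pi)$ over all $\pi\in S_b$ fixing $(i_1,\ldots,i_b)$. For each $\pi$, the sum over the indices factors along the cycles of $\pi$. A fixed point contributes at most $\eta n$ in absolute value, and a longer cycle at most $n$. The exponential formula gives, for $0<x\le1/2$,
\[
|\kappa|\le\binom nb^{-1}x^{-b}\exp\Bigl(\eta nx+n\sum_{j\ge2}\frac{x^j}j\Bigr)\le\Bigl(\frac b{nx}\Bigr)^be^{\eta nx+nx^2}.
\]
Take $x=b/(n\zeta)\le\zeta$.

(3) Choose $\lceil w/4\rceil$ disjoint pairs $\{i,j\}$ with $c_i\ne c_j$. Reveal a random rearrangement $y'$ of $y$ on these pairs in turn. Call a pair {\em odd} if $(c_i+c_j)\cdot(y'_i+y'_j)=1$. Exchanging the entries of the first odd pair is a sign-reversing involution, so $|\kappa|$ is at most the probability that no pair is odd. Before each pair, fewer than $w/2$ entries have been used. So at least $w/2$ zeros and $w/2$ ones of $(c_i+c_j)\cdot y$ remain, and the pair is odd with conditional probability at least $w/(2n)$.
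\end{proof}

\begin{cor}\label{cor-single}
Consider a sequence of pairs of balanced codes satisfying \eqref{star}, with $k\to\infty$. If $y\in C_1$ is nonzero and $\|y\|=o(n)$, then $P(y)\to0$.
\end{cor}

\begin{proof}
If $y=\one$, then $P(y)=0$ by \eqref{star}. Otherwise $\|y\|\ge1$. All but a proportion $o(1)$ of the words $c\in C_2$ are $k^{-1/4}$-flat, and Lemma \ref{lem-kappa}(2) gives $\kappa(c,y)=o(1)$ for them. Apply \eqref{eq-P}.
\end{proof}

\subsection{The limit law at rates other than $1/2$}
In Lemmas \ref{lem-flat} and \ref{lem-nonflat} we consider a sequence of pairs of balanced codes satisfying \eqref{star}, with $k\to\infty$ and $\theta\le1/2-\varepsilon$ for a fixed $\varepsilon>0$. Note that $m\ge2+4\varepsilon$ and $n^\theta\le2k^\theta$. Here {\em flat} means $\eta$-flat with $\eta=k^{(\varepsilon-1)/2}$. By Corollary \ref{cor-count}(3), all but a proportion $o(1)$ of $C_1^r$ is flat.

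\begin{lem}\label{lem-flat}
For fixed $r$, the number $Z_r$ of flat elements of $K^r$ satisfies $\E Z_r\to1$.
\end{lem}

\begin{proof}
Let $y\in C_1^r$ be flat, of type $\mu$. By Corollary \ref{cor-count}(2) and Lemma \ref{lem-kappa}(2), the sum of $|\kappa(y,c)|$ over $c\in C_2^r$ with $\|c\|=b\ge1$ is at most
\[
Q\bigl(A\max\{k^{-\varepsilon/2},(b/n)^\varepsilon\}\bigr)^b,\qquad A=2e^3Q.
\]
Fix $\delta>0$ with $A\delta^\varepsilon\le1/2$. The sum over $1\le b\le\delta n$ tends to $0$ by dominated convergence. If $\|c\|>\delta n$, the type $\nu$ of $c$ has $H(\nu)\ge-\log(1-\delta)\ge\delta$. Flatness gives $T_\mu=Q^ne^{-o(n)}$. By Corollary \ref{cor-count}(1) and Lemma \ref{lem-kappa}(1), the type $\nu$ contributes at most
\[
e^{(k-n/2)H(\nu)+o(n)}\le e^{-\varepsilon\delta n+o(n)}.
\]
Hence $P(y)=Q^{-k}(\chi(y)+o(1))$ uniformly for flat $y$, where $\chi(y)$ is the sum of $\kappa(y,c)$ over the constant $c\in C_2^r$.

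If $\one\notin C_2$, then $\chi=1$. Otherwise $\chi(y)=\sum_u(-1)^{u\cdot\sum_iy_i}$, and $\sum_iy_i$ is uniformly distributed for $y\in C_1^r$ because $\one\notin C_1^\perp$. In both cases $\chi$ is bounded and has mean $1$ on $C_1^r$. Summing over the flat $y$ proves the lemma.
\end{proof}

To treat the other words, we need Clarkson's inequality in its strict form.

\begin{lem}\label{lem-clarkson}
For $m>2$ and $0<z<1$, we have
$F_m(z):=\dfrac{(1+z)^m+(1-z)^m}{2(1+z^{m/(m-1)})^{m-1}}<1$.
\end{lem}

\begin{proof}
Put $l=m-1$ and $z=w^l$. The derivative $F_m'(z)$ has the sign of $(1+z)^l(1-w)-(1-z)^l(1+w)$, which is the sign of $g(w)=l\artanh(w^l)-\artanh w$. For $w=e^{-t}$ we have $2wg'(w)=l^2/\sinh(lt)-1/\sinh t$. The ratio $\sinh(lt)/\sinh t$ increases from $l$ to $\infty$, so $g$ first decreases from $g(0)=0$ and then increases. Thus $F_m'$ is negative at first and changes sign at most once. Since $F_m(0)=F_m(1)=1$, the result follows.
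\end{proof}

\begin{lem}\label{lem-nonflat}
With probability tending to $1$, every nonzero word of $K$ is flat. Moreover, $\E|K|^r=O(1)$ for every fixed $r$.
\end{lem}

\begin{proof}
We use twice that a binary space $V$ with $Y$ linearly independent $r$-tuples has
\begin{equation}\label{eq-ind}
|V|^r\le4Y+2^{r^2}.
\end{equation}

{\bf Case 1: $n>k^4$.} Call a word $y$ {\em extreme} if $\|y\|<m/2$. Since $d(C_i)\ge m$, each code has at most one nonzero extreme word. So $C_1$ has a subcode $C'$ of codimension at most $1$ with none. Let $y$ be an independent $r$-tuple in $C'$. Lemma \ref{lem-kappa}(3) gives $|\kappa(y,c)|\le e^{-k^2/32}$ for all but at most $Q$ tuples $c\in C_2^r$. Hence $P(y)\le(Q+1)Q^{-k}$ for large $k$. By \eqref{eq-ind}, the moments of $|K|\le2|K\cap C'|$ are bounded.

In the same way, $P(y)\le3\cdot2^{-k}$ for every word $y\in C_1$ that is not extreme. So the expected number of words of $K$ that are neither flat nor extreme tends to $0$. Corollary \ref{cor-single} handles the nonzero extreme word.

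{\bf Case 2: $n\le k^4$.} Corollary \ref{cor-count}(1), applied to $C_1$ and $C_2^\perp$, gives the crude bound
\begin{equation}\label{eq-crude}
\E|K|^r\le\sum_\mu e^{kH(\mu)}e^{(n-k)H(\mu)}/T_\mu\le(n+1)^{2Q}.
\end{equation}

We first treat nearly constant tuples. Let $\|y\|=a$ with $1\le a\le k/Q^2$. Apply Corollary \ref{cor-count}(4) with $f=1$ at the most frequent entry of $y$ and $f=z:=\theta\sqrt{a/k}$ elsewhere. Since $e^x\le1+x+x^2$ for $|x|\le1$,
\[
Q^{-1}\sum_u|\hat f(u)|^m\le Q^{-1}\bigl(e^{(Q-1)mz}+(Q-1)e^{-mz}\bigr)\le1+Qa/k.
\]
Thus $P(y)\le z^{-a}e^{Qa}/\binom na\le(e^Q\sqrt{a/k})^a$. With Corollary \ref{cor-count}(2), this gives a constant $B_r$ such that
\begin{equation}\label{eq-low}
\E\,|\{y\in K^r:\|y\|=a\}|\le\bigl(B_r(a/k)^\varepsilon\bigr)^a.
\end{equation}

Fix $0<\delta\le1/4$ with $B_1\delta^\varepsilon\le1/2$. We next treat words with $\|y\|=pn\ge\delta k$ that are not flat, so that $x:=1-2p>\eta$. By parts (1) and (4) of Corollary \ref{cor-count}, for any $0<z\le1$ their expected number in $K$ is at most $n^{O(1)}\Phi(z)^k$, where
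\[
\Phi(z)=e^{-(m-1)H(p)}z^{-pm}\,\frac{(1+z)^m+(1-z)^m}2.
\]
The choices $z_1=p/(1-p)$ and $z_2=z_1^{1-\theta}$ give
\[
\Phi(z_1)=e^{H(p)}\frac{1+x^m}2,\qquad \Phi(z_2)=F_m(z_2).
\]
We claim that the smaller of these is at most $e^{-\eta^2/4}$ for large $k$. Define $x_0$ by $x_0^{4\varepsilon}=1/4$. If $x\le x_0$, then $H(p)\le\log2-x^2/2$ gives $\Phi(z_1)\le e^{-x^2/4}$. For $x\ge x_0$, we show that the minimum is bounded away from $1$. By compactness we may assume that $p\to p_*<1/2$ and $m\to m_*\in(2,\infty]$.
\begin{itemize}
\item If $p_*=0$, then $pm\ge\delta$ gives $\limsup\Phi(z_1)\le(1+e^{-2\delta})/2<1$.
\item If $p_*>0$ and $m_*=\infty$, then $\Phi(z_1)\to e^{H(p_*)}/2<1$.
\item If $p_*>0$ and $m_*<\infty$, then $\lim\Phi(z_2)<1$ by Lemma \ref{lem-clarkson}.
\end{itemize}
This proves the claim.

Let $\mathcal G$ be the event that every word of $K$ is flat or has $\|y\|\le\sqrt k$. By \eqref{eq-low} and the claim, $\mathcal G$ fails with probability at most $2^{1-\sqrt k}+n^{O(1)}e^{-k^\varepsilon/4}$. This is smaller than any power of $n$. By \eqref{eq-crude} and the Cauchy--Schwarz inequality, the complement of $\mathcal G$ contributes $o(1)$ to each moment of $|K|$.

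On $\mathcal G$, the set $K_0=\{y\in K:\|y\|\le\sqrt k\}$ is a subspace for large $k$, because a sum of two of its words is not flat. Since $\one\notin K$, a nonzero $y\in K_0^r$ has $1\le\|y\|\le r\sqrt k$. So \eqref{eq-low} gives $\E[(|K_0|^r-1)1_{\mathcal G}]\to0$ for every $r$. This proves the first assertion. If $K_1$ is a complement of $K_0$ in $K$, every independent tuple in $K_1$ is flat. By \eqref{eq-ind} and Lemma \ref{lem-flat}, all moments of $|K_1|1_{\mathcal G}$ are bounded. The second assertion follows by applying the Cauchy--Schwarz inequality to $|K|=|K_0||K_1|$.
\end{proof}

\begin{theorem}\label{thm-limit}
Consider a sequence of pairs of binary balanced $[n,k]$ codes satisfying \eqref{star}, with $\min\{k,n-k\}\to\infty$ and $\liminf|k/n-1/2|>0$. For every $\ell\ge0$,
\[
\Pr\bigl(\dim(C_1\cap\sigma(C_2)^\perp)=\ell\bigr)\longrightarrow\frac1{|{\rm GL}_\ell(\F_2)|}\prod_{i>\ell}(1-2^{-i}).
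\]
In particular, $N/n!\to\prod_{i\ge1}(1-2^{-i})$.
\end{theorem}

\begin{proof}
Replacing both codes by their duals preserves \eqref{star} and exchanges $K_\sigma$ with $K'_\sigma$. So we may assume $\theta\le1/2-\varepsilon$. Let $Y_r=\prod_{i=0}^{r-1}(2^h-2^i)$ be the number of independent $r$-tuples in $K$, where $h=h(\sigma)$. We have $Y_r=Z_r$ when all nonzero words of $K$ are flat, and $|Y_r-Z_r|\le|K|^r$ always. Lemmas \ref{lem-flat} and \ref{lem-nonflat} therefore give $\E Y_r\to1$.

Since all moments of $2^h$ are bounded, the laws of $h$ are tight, and every subsequential limit has $\E Y_r=1$ for all $r$. The $q$-binomial theorem gives the identity
\[
1_{\{h=\ell\}}=\frac1{|{\rm GL}_\ell(\F_2)|}\sum_{j\ge0}\frac{(-2^{-\ell})^j\,Y_{\ell+j}}{\prod_{i=1}^j(2^i-1)}.
\]
Take expectations under a limit law. The series converges absolutely, and Euler's identity evaluates it as $\prod_{i>\ell}(1-2^{-i})$.
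\end{proof}

\subsection{Codes of rate $1/2$}
The rate $1/2$ has to be excluded from Theorem \ref{thm-limit}, for two different reasons.

\begin{example}\label{ex-pairs}
Let $n=2l$ with $l\ge3$ odd, and let $C_1=C_2=C=\{(u,u):u\in\F_2^l,\ \wt(u)\text{ even}\}$. This cyclic $[n,n/2-1]$ code does not contain $\one$. Its dual consists of the words $(v,v)$ and the odd-weight words $(v,v+\one)$. So $K$ consists of the words of $C$ that are constant on the edges of a random perfect matching. Together with the matching $\{i,i+l\}$, these edges form a union of cycles. The words constant on every cycle form a space in which $K$ is a hyperplane. Hence $h(\sigma)$ is one less than the number of cycles, and
\[
\frac N{n!}=\prod_{j=1}^{l-1}\frac{2j}{2j+1}\sim\sqrt{\frac\pi{2n}}.
\]
\end{example}

\begin{example}
Let $n\equiv-1\pmod 8$ be prime, and let $C_1=C_2=C$ be an even quadratic residue code. It is a doubly-even $[n,(n-1)/2]$ code with $d\ge\sqrt n$, and $K=C\cap\sigma(C)$. For the quadratic form $\wt/2\bmod2$ on the even-weight space, $C$ is a maximal totally singular subspace. A transposition is a reflection for this form, so it exchanges the two families of such subspaces; compare \cite{GN}. Thus $(-1)^{k-h(\sigma)}={\rm sgn}(\sigma)$ and $\Pr(h=1)\le1/2$. The law in Theorem \ref{thm-limit} would give $0.577\ldots$ instead.
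\end{example}

We now show that a mild condition on the minimum distance keeps $N/n!$ away from $0$. The key is that such a condition makes the entropy bound far from tight. For $0<p<1$, define
\[
\omega_p(y)=\bigl(p^{\wt(y)}(1-p)^{n-\wt(y)}\bigr)^\theta,
\]
and extend $\omega_p$ additively to sets of words. Proposition \ref{prop-holder} gives $\omega_p(C)\le1$ for a balanced $[n,k]$ code $C$.

\begin{lem}\label{lem-strict}
Fix $\gamma>0$ and put $L=\log^4n$. Let $C$ be a balanced $[n,k]$ code with $1/3\le\theta\le2/3$ and $d(C)\ge L$. Then for every fixed $A$, we have $\omega_p(C)=O(n^{-A})$ uniformly for $L/(2n)\le\min\{p,1-p\}\le1/2-\gamma$.
\end{lem}

\begin{proof}
For $Z\subseteq[n]$, let $C(Z)$ be the subcode supported on $Z$, and put $s(Z)=\theta|Z|-\dim C(Z)$. Every information set $I$ has $|I\cap Z|\ge\dim C(Z)$, so $s\ge0$. The function $\dim C(Z)$ is supermodular, and hence
\begin{equation}\label{eq-slack}
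s(Z\cap Z')\le s(Z)+s(Z').
\end{equation}

Put $\bar p=2p(1-p)$ and $\rho=p^2/(1-\bar p)$. For $w\in C$ with support $Z$,
\[
\omega_p(y)\omega_p(y+w)=\omega_{\bar p}(w)\prod_if_i(y_i),
\]
where $f_i=(2^{-\theta},2^{-\theta})$ for $i\in Z$ and $f_i=((1-\rho)^\theta,\rho^\theta)$ otherwise. Take the random information set $I$ that makes $C$ balanced. Extend $I\setminus Z$ to a maximal set of independent coordinates outside $Z$, and then to an information set. The new inclusion probabilities satisfy $x_i\ge\theta$ for $i\notin Z$, and
\[
\sum_{i\notin Z}(x_i-\theta)=s(Z)=-\sum_{i\in Z}(x_i-\theta).
\]
For $i\in Z$ we have $\|f_i\|_{1/x_i}=2^{x_i-\theta}$. For $i\notin Z$ we have $\|f_i\|_{1/\theta}=1$ and $\|f_i\|_1\le(2e^{-c})^{1-\theta}$ for some $c=c(\gamma)>0$, since $\rho$ is bounded away from $1/2$. Log-convexity of norms then gives $\|f_i\|_{1/x_i}\le(2e^{-c})^{x_i-\theta}$. By Proposition \ref{prop-holder},
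\begin{equation}\label{eq-square}
\omega_p(C)^2\le\sum_{w\in C}\omega_{\bar p}(w)e^{-cs(\supp w)}\le e^{-L/6}+e^{-cs_0}+\omega_{\bar p}(\mathcal W).
\end{equation}
Here $s_0=\log^{3/2}n$, the first term bounds $\omega_{\bar p}(0)$, and $\mathcal W$ is the set of nonzero words with $s(\supp w)\le s_0$.

It remains to bound $\omega_{\bar p}(\mathcal W)$. For any set $Z$, apply Proposition \ref{prop-holder} to $\omega_{\bar p}(w)2^{\theta|Z\cap\supp w|}$. Since $\bar p\le1/2$, we obtain
\begin{equation}\label{eq-tail}
\omega_{\bar p}\bigl(\{w\in C:|Z\cap\supp w|\ge0.9|Z|\}\bigr)\le(1.5\cdot2^{-0.9})^{\theta|Z|}\le e^{-|Z|/20}.
\end{equation}
Let $J=\lceil10\log n\rceil$ and $t=\lceil4Js_0\rceil$. For a set $S$ of $t$ coordinates, let $\mathcal W_S$ consist of the words of $\mathcal W$ whose support contains $S$. We claim that $\omega_{\bar p}(\mathcal W_S)\le e^{-L/20}$.

Suppose not, and put $Z_0=[n]$. Let $j<J$, $Z_j\supseteq S$ and $s(Z_j)\le js_0$. Then $\dim C(Z_j)\ge t/3-Js_0>0$, so $|Z_j|\ge L$. By \eqref{eq-tail}, there is $w\in\mathcal W_S$ such that $Z_{j+1}=Z_j\cap\supp w$ has fewer than $0.9|Z_j|$ elements. It contains $S$, and $s(Z_{j+1})\le(j+1)s_0$ by \eqref{eq-slack}. After $J$ steps we get $t\le|Z_J|\le0.9^Jn<1$, a contradiction.

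For large $n$ every nonzero word has weight at least $t$. So $\omega_{\bar p}(\mathcal W)\le n^te^{-L/20}$, and $t\log n=O(\log^{7/2}n)$. All three terms in \eqref{eq-square} are therefore smaller than any power of $n$.
\end{proof}

\begin{theorem}\label{thm-half}
Consider a sequence of pairs of binary balanced $[n,k]$ codes satisfying \eqref{star}, with $n\to\infty$, $k/n\to1/2$ and $\min\{d(C_1),d(C_2)\}\ge\log^4n$. Then $\liminf N/n!>1/10$.
\end{theorem}

\begin{proof}
The code $C_1$ has at most $e^{kH(p)}\omega_p(C_1)$ words of weight $pn$, and $C_2^\perp$ has at most $e^{(n-k)H(p)}$. So the expected number of such words in $K$ is at most $n^{O(1)}\omega_p(C_1)$. Fix $\gamma>0$. By Lemma \ref{lem-strict}, with probability tending to $1$ no word of $K$ has $\frac12\log^4n\le\|y\|\le(1/2-\gamma)n$. At most one nonzero word of $C_1$ has $\|y\|<\frac12\log^4n$, and Corollary \ref{cor-single} applies to it. The same holds for $K'_\sigma$ by symmetry. Since $\gamma$ is arbitrary, there is an event $\mathcal E$ of probability $1-o(1)$ on which all nonzero words of $K_\sigma$ and $K'_\sigma$ are $o(1)$-flat.

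We finish with an exchangeable pair, in the manner of Stein \cite{Stein}. Choose $i,j\in[n]$ independently and uniformly, and let $\sigma'=\sigma\circ(i\ j)$, with $\sigma'=\sigma$ if $i=j$. Then $(\sigma,\sigma')$ and $(\sigma',\sigma)$ have the same law. Let $U$ and $U'$ be the events that $K_\sigma$ and $K'_\sigma$, respectively, fail to separate $i$ and $j$. Write $\beta(x)=n^{-1}\sum_l(-1)^{x_l}$. For a fixed $\sigma\in\mathcal E$ with $h(\sigma)=\ell$, orthogonality of characters gives
\[
\Pr(U)=2^{-\ell}\sum_{x\in K_\sigma}\beta(x)^2=2^{-\ell}+o(1),\qquad
\Pr(U\cap U')=4^{-\ell}\sum_{x\in K_\sigma,\,x'\in K'_\sigma}\beta(x+x')^2\ge4^{-\ell}.
\]
Likewise $\Pr(U')=2^{-\ell}+o(1)$, and the errors are uniform in $\ell$. By Lemma \ref{lem-swap}(1), $h$ drops by one with probability at least $(1-2^{-\ell})^2-o(1)$, and it rises with probability at most $2^{-\ell}+o(1)$. Put $p_\ell=\Pr(h(\sigma)=\ell)$. Exchangeability gives, for each fixed $\ell$,
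\[
(1-2^{-\ell-1})^2p_{\ell+1}\le2^{-\ell}p_\ell+o(1),\qquad \tfrac14\Pr(h(\sigma)>\ell)\le2^{-\ell}+o(1).
\]
The second inequality shows that the laws of $h$ are tight. By the first, every limit law satisfies
\[
1\le p_0\sum_{\ell\ge0}2^{-\binom\ell2}\prod_{i=1}^\ell(1-2^{-i})^{-2}.
\]
The sum is $1+4+3.555\ldots+1.160\ldots+0.165\ldots+\cdots<9.9$, which proves the theorem.
\end{proof}

\section{Conclusion}
We have turned the existence criterion of Li, Shi and Ling into a count. Under their condition, the least possible number of permutations giving an LCP is exactly $k!(n-k)!$. For each pair, the number is determined by the information sets up to a factor $e^{O(\sqrt n)}$. For the binary balanced codes covered by Theorems \ref{thm-limit} and \ref{thm-half}, a bounded expected number of random trials produces an LCP.

Two questions are not settled here. We do not know the best factors in parts (2) and (3) of Theorem \ref{thm-general}. We also do not know the best constant in Theorem \ref{thm-half}, or how far its distance condition can be weakened; Example \ref{ex-pairs} shows that it cannot be dropped.

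\end{document}
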